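\documentclass[12pt,british]{article}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\St}{\mathbb S^{2}}
\newcommand{\rp}{\mathbb{R}P^{2}}
\newcommand{\ft}[1][n]{\Delta_{#1}^{2}}
\newcommand{\io}{\iota_{\#}}
\newcommand{\ab}{^{\mathrm{Ab}}}
\newcommand{\SO}{\mathrm{SO}(3)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A covering space proof of Birman's conjecture, and the structure and virtual cohomological dimension of the braid groups of $\St$ and $\rp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{Let $S$ be a connected surface, and let $\iota$ be the inclusion of the configuration space $F_n(S)$ in $S^n$. Birman conjectured that the kernel of the induced homomorphism of fundamental groups is normally generated by the pure braids of a disc. Gon\c{c}alves and Guaschi settled the last two closed cases, the sphere and the projective plane. We give a short proof for all surfaces: a regular covering of $F_n(S)$ that is trivial over the configurations of one disc extends to $S^n$. Only elementary covering space theory is needed. We then recover, without presentations or spectral sequences, their description of the kernel for $\rp$, and the virtual cohomological dimension of the braid and mapping class groups of $\St$ and $\rp$.}
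\end{abstract}

\section{Introduction}

Let $S$ be a connected surface, possibly with boundary or punctures, and let $n\geq 1$. The \emph{pure braid group} $P_n(S)$ is the fundamental group of the \emph{configuration space}
\[
F_n(S)=\{(y_1,\ldots,y_n)\in S^n \mid \text{the $y_i$ are pairwise distinct}\}.
\]
It has index $n!$ in the \emph{braid group} $B_n(S)$, which is defined in the same way using unordered configurations. Let $D$ be the interior of a closed disc embedded in the interior of $S$, and choose the basepoint $(x_1,\ldots,x_n)$ in $F_n(D)$. Then $P_n=P_n(D)$ is the Artin pure braid group. We write $\ft$ for its full twist, and also for the image of this element in $P_n(S)$. The inclusions $j\colon F_n(D)\to F_n(S)$ and $\iota\colon F_n(S)\to S^n$ induce homomorphisms
\[
P_n \xrightarrow{\ j_{\#}\ } P_n(S) \xrightarrow{\ \io\ } \prod_{i=1}^{n}\pi_1(S,x_i).
\]

Birman's conjecture, which originates in~\cite{Bi}, asserts that $\Ker(\io)$ is the normal closure of $j_{\#}(P_n)$. Goldberg proved it for closed surfaces other than $\St$ and $\rp$~\cite{Gol}. These two surfaces were treated by Gon\c{c}alves and Guaschi~\cite{GG1}, by means of a generating set of $P_n(\St)$ and a presentation of $P_n(\rp)$. Presentations are also used in~\cite{DGO} for punctured orientable surfaces. Darn\'e, Palmer and Souli\'e gave a simple proof of Goldberg's theorem that includes non-compact surfaces~\cite[Section~6.2.2]{DPS}, and An has studied the analogous question for simplicial complexes~\cite{An}.

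Our main purpose is to give a simpler proof of the conjecture. We also give short proofs of all of the other results stated in the introduction of~\cite{GG1}. None of the statements below is new, and no result of~\cite{GG1} is used to prove them. Section~\ref{sec:birman} is devoted to the following theorem and its first application.

\begin{thm}\label{th:birman}
Let $S$ be a connected surface, for example $\St$ or $\rp$, and let $n\geq1$. Then $\io$ is surjective, and its kernel is the normal closure of $j_{\#}(P_n)$ in $P_n(S)$.
\end{thm}

The shortest earlier arguments that we know of are of two kinds. The first is an induction on $n$ that uses the Fadell-Neuwirth fibration, its homotopy exact sequence and van Kampen's theorem. (As we recall it, the proof in~\cite{DPS} is of this kind; we have not compared the two texts.) The second makes a null-homotopy transverse to the diagonals of $S^n$, and then identifies the loops around the points of intersection. The proof given here needs no fibration, no induction on $n$, no transversality, and no generators or relations for any group, not even for $P_n$. The covering of $F_n(S)$ associated with the normal closure is trivial over $F_n(U)$ for every disc $U$, and its transition functions extend across the diagonals because configuration spaces are connected. The underlying ideas are classical. Gluing coverings in order to compute a fundamental group is the method of Grothendieck's proof of van Kampen's theorem (see~\cite{Fu}), and the extension of coverings over a subset that does not separate locally was studied by Fox~\cite{Fox}. We have not seen them applied to Birman's conjecture.

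\begin{prop}\label{prop:ab}
Let $M$ be the complement in $\rp$ of a finite, possibly empty, set, and let $m\geq 1$. Then $\io$ induces an isomorphism $P_m(M)\ab\cong H_1(M;\Z)^m$. In particular:
\begin{enumerate}[(a)]
\item $\io\colon P_m(\rp)\to\Z_2^m$ is Abelianisation, so its kernel is the commutator subgroup of $P_m(\rp)$.
\item $P_m(\rp\setminus\{x_1,x_2\})\ab\cong\Z^{2m}$.
\end{enumerate}
\end{prop}

In Section~\ref{sec:L}, we describe $K_n=\Ker(\io)$ when $S=\rp$. Let $\FF_r$ denote the free group of rank $r$.

\begin{thm}\label{th:L}
Let $S=\rp$ and $n\geq2$. The group $P_{n-2}(\rp\setminus\{x_1,x_2\})$ embeds in $P_n(\rp)$ as the kernel of the homomorphism that forgets the last $n-2$ strings. Let $L_n$ be its intersection with $K_n$.
\begin{enumerate}[(a)]
\item The image of $P_{n-2}(\rp\setminus\{x_1,x_2\})$ under $\io$ is $\{0\}^2\times\Z_2^{n-2}$, so $L_n$ has index $2^{n-2}$ in $P_{n-2}(\rp\setminus\{x_1,x_2\})$.
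\item The group $L_n$ is torsion free, $\ft$ has order $2$, and $K_n=L_n\times\langle\ft\rangle$.
\item If $n\geq3$ then $L_n\cong\FF_{2n-3}\rtimes(\FF_{2n-5}\rtimes(\cdots\rtimes(\FF_5\rtimes\FF_3)\cdots))$.
\item $L_n\ab\cong\Z^{n(n-2)}$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:four}
Let $n\geq 2$, and let $H$ be a normal subgroup of $B_n(\rp)$ such that $K_n\subsetneq H\subset P_n(\rp)$. Then $H$ contains an element of order $4$.
\end{prop}

We prove Theorem~\ref{th:L} by lifting configurations to the sphere. The resulting orbit configuration spaces were already related to $K_n$ in~\cite{GG2}. After lifting, the fibres are planar, and the monodromy acts trivially on their homology, just as for the fibre-type arrangements of Falk and Randell~\cite{FR}. This observation replaces the long calculation by which part~(d) is obtained in~\cite{GG1}.

Section~\ref{sec:vcd} concerns the cohomological dimension, $\cd$, and the virtual cohomological dimension, $\vcd$. The latter is the cohomological dimension of a torsion-free subgroup of finite index, and by a theorem of Serre it does not depend on the subgroup~\cite[Chapter~VIII]{Br}.

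\begin{thm}\label{th:vcd}
Let $S=\St$ and $k=3$ (resp.\ $S=\rp$ and $k=2$). Then $\cd P_m(S\setminus\{x_1,\ldots,x_k\})=m$ for all $m\geq1$, and $\vcd B_n(S)=\vcd P_n(S)=n-k$ for all $n>k$.
\end{thm}

Let $\mathcal{MCG}(S,n)$ be the mapping class group of $S$ relative to a set of $n$ points, where homeomorphisms preserve orientation if $S=\St$. For the sphere, the following corollary is due to Harer~\cite{H}.

\begin{cor}\label{cor:mcg}
With $S$ and $k$ as in Theorem~\ref{th:vcd}, $\vcd\mathcal{MCG}(S,n)=n-k$ for all $n>k$.
\end{cor}

The lower bound in Theorem~\ref{th:vcd} comes from a spectral sequence in~\cite{GG1}, and may also be deduced from the theory of duality groups~\cite{LM}. We obtain it by applying $\io$ to a product of concentric circles. We claim no novelty for this step: such free Abelian subgroups appear in~\cite[Section~4]{BR}, and subgroups of maximal rank for $\St$ and $\rp$ are given in~\cite{FGL}.

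\section{Birman's conjecture, and the Abelianisation of $P_n(\rp)$}\label{sec:birman}

Pushing $S$ into its interior along a collar changes none of the groups or homomorphisms of Theorem~\ref{th:birman}, so we assume that $S$ has no boundary. By a \emph{disc}, we mean an open subset of $S$ homeomorphic to $\R^2$. We require two elementary facts.
\begin{enumerate}[(I)]
\item \emph{Every finite subset of $S$ lies in a disc.} For $\St$ (resp.\ $\rp$), take the complement of a point (resp.\ of a projective line) that misses the subset. In general, take the image of $D$ under a suitable homeomorphism, the homeomorphisms of a connected surface being transitive on finite subsets of a given cardinality.
\item \emph{If $C$ is a non-empty connected open subset of $S$ then $F_r(C)$ is non-empty and path connected for all $r\geq 1$.} Indeed, no finite set disconnects $C$, so by moving one point at a time, we may join two given configurations to a third that is disjoint from both.
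\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:birman}]
Each element of $\pi_1(S,x_i)$ is represented by a loop that avoids the other basepoints. Moving $x_i$ along this loop while fixing the other points shows that $\io$ is surjective. Let $N$ be the normal closure of $j_{\#}(P_n)$. Then $N\subset\Ker(\io)$ because $D^n$ is contractible.

For the converse, let $E\to F_n(S)$ be the regular covering that corresponds to $N$, with $Q=P_n(S)/N$ acting on the right. We show that $E$ is the restriction of a covering of $S^n$. This suffices, for then a pure braid that is null-homotopic in $S^n$ lifts to a loop in $E$, and so belongs to $N$.

\smallskip
\emph{Step 1: $E$ has a section $s_U$ over $F_n(U)$ for every disc $U$.} If $U$ meets a disc $V$ then the homotheties of $U\cong\R^2$ centred at a point of $U\cap V$ shrink any loop in $F_n(U)$ to a loop in $F_n(V)$. Since $S$ is connected, a finite chain of overlapping discs leads from $U$ to $D$. Thus every loop in $F_n(U)$ is freely homotopic in $F_n(S)$ to a loop in $F_n(D)$, and so its lifts to $E$ are closed. Hence the section exists.

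\smallskip
\emph{Step 2: the transition functions extend.} For discs $U$ and $V$, the equation $s_V=s_U\,c_{UV}$ defines a locally constant function $c_{UV}\colon F_n(U\cap V)\to Q$. A component of $U^n\cap V^n$ has the form $C_1\times\cdots\times C_n$, where the $C_i$ are components of $U\cap V$. Any two of the $C_i$ are equal or disjoint. Grouping equal factors together, we see that $(C_1\times\cdots\times C_n)\cap F_n(S)$ is a product of spaces of the form $F_r(C_i)$, so it is non-empty and connected by~(II). Therefore $c_{UV}$ takes a single value on it, and we assign this value to the whole component. This extends $c_{UV}$ to a locally constant function on $U^n\cap V^n$. The identity $c_{UV}c_{VW}=c_{UW}$ holds on the dense subset $F_n(U\cap V\cap W)$ of $U^n\cap V^n\cap W^n$, and hence on all of it.

\smallskip
By~(I), the open sets $U^n$ cover $S^n$. Gluing the products $U^n\times Q$ by means of the $c_{UV}$ yields a covering of $S^n$ whose restriction to $F_n(S)$ is $E$.
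\end{proof}

To deduce Proposition~\ref{prop:ab}, we show that Artin's generators $A_{i,j}$ of $P_m$ become commutators. This is well known for non-planar surfaces (see~\cite[Section~6.2.4]{DPS}). For $\rp$, it reflects the fact that two lines meet exactly once.

\begin{proof}[Proof of Proposition~\ref{prop:ab}]
By Theorem~\ref{th:birman}, it suffices to show that each $A_{i,j}$ is null-homologous in $F_m(M)$. Call a loop an \emph{$(i,j)$-meridian} if the $j$th point describes a small circle around the $i$th, and all points but the $j$th are fixed. The braid $A_{i,j}$ is freely homotopic to such a loop. Any two $(i,j)$-meridians are freely homotopic up to reversal, since the small circle may be carried along a path in the connected space $F_{m-1}(M)$. So we need only find one that is null-homologous.

Choose distinct projective lines $\ell,\ell'\subset M$, and let $p$ be their common point. Let the $i$th point range over $\ell$ and the $j$th over $\ell'$, and fix the others outside $\ell\cup\ell'$. This embeds the punctured torus $(\ell\times\ell')\setminus\{(p,p)\}$ in $F_m(M)$, and a small loop around the puncture is null-homologous. In affine coordinates whose axes are $\ell$ and $\ell'$, the two moving points of this loop are $(\varepsilon\cos t,0)$ and $(0,\varepsilon\sin t)$. Translating both by $(-u\varepsilon\cos t,0)$, where $0\leq u\leq1$, deforms the loop to an $(i,j)$-meridian.

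Parts~(a) and~(b) follow because $H_1(\rp;\Z)\cong\pi_1(\rp)\cong\Z_2$ and $H_1(\rp\setminus\{x_1,x_2\};\Z)\cong\Z^2$.
\end{proof}

\section{The subgroups $K_n$ and $L_n$}\label{sec:L}

From now on, $S=\St$ and $k=3$, or $S=\rp$ and $k=2$. We suppose that $n\geq k$, and we write $K_n=\Ker(\io)$ in both cases. We give $S$ its round metric, and after applying a homeomorphism, we take $D$ to be a round disc. We shall use the theorem of Fadell and Neuwirth that for $r<n$, the projection $F_n(S)\to F_r(S)$ onto the first $r$ coordinates is a locally trivial fibration~\cite{FaN}.

Let $\widetilde F_n\subset(\St)^n$ be the preimage of $F_n(S)$ under the universal covering of $S^n$, and choose lifts $\widetilde x_i$ of the $x_i$. Since $\io$ is surjective, $\widetilde F_n$ is connected, and its fundamental group is $K_n$.

\begin{prop}\label{prop:rot}
We have $\pi_2(F_k(S))=0$ and $K_k=\langle\ft[k]\rangle\cong\Z_2$. For all $n\geq k$, the element $\ft$ of $K_n$ has order $2$, and is central in $P_n(S)$.
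\end{prop}

\begin{proof}
If $S=\St$ then the M\"obius group acts simply transitively on $\widetilde F_3=F_3(\St)$, and this group deformation retracts onto its subgroup $\SO$ of rotations. If $S=\rp$ then $\widetilde F_2$ is the space of linearly independent pairs of unit vectors of $\R^3$. By the Gram-Schmidt process, it deformation retracts onto the space of orthonormal pairs, on which $\SO$ acts simply transitively. In both cases, one orbit map $\SO\to\widetilde F_k$ is a homotopy equivalence, and hence all of them are, as $\widetilde F_k$ is connected. So $\pi_2(F_k(S))\cong\pi_2(\SO)=0$ and $K_k\cong\pi_1(\SO)\cong\Z_2$.

The full twist is represented by a complete rotation about the centre of $D$. It is thus the image of the generator of $\pi_1(\SO)$ under the homomorphism $\pi_1(\SO)\times P_n(S)\to P_n(S)$ induced by the action. This homomorphism is the identity on the second factor, so $\ft$ is central and of order at most $2$. By the first paragraph, $\ft[k]$ generates $K_k$. Since $\ft$ projects to $\ft[k]$, it is non-trivial.
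\end{proof}

Let $M=S\setminus\{x_1,\ldots,x_k\}$, and set
\[
Y_n=\{y\in F_n(S)\mid y_i=x_i\text{ for } i\leq k\},\qquad
\widetilde Y_n=\{z\in \widetilde F_n\mid z_i=\widetilde x_i\text{ for } i\leq k\}.
\]
Then $Y_n\cong F_{n-k}(M)$ is the fibre of $F_n(S)\to F_k(S)$. Let $\Gamma_n=\pi_1(Y_n)=P_{n-k}(M)$. Since $\pi_2(F_k(S))=0$, we have a short exact sequence
\begin{equation}\label{eq:fn}
1\longrightarrow\Gamma_n\longrightarrow P_n(S)\longrightarrow P_k(S)\longrightarrow1,
\end{equation}
in which $P_k(S)$ is finite, because $K_k$ and $\pi_1(S)$ are. Let $L_n=\Gamma_n\cap K_n$. Moving one point at a time shows that
\begin{equation}\label{eq:image}
\io(\Gamma_n)=\{1\}^k\times\pi_1(S)^{n-k}.
\end{equation}
Hence $\widetilde Y_n$, which is the pull-back to $Y_n$ of the universal covering of $S^{n-k}$, is connected, and its fundamental group is $L_n$. Note that $\Gamma_k$ and $L_k$ are trivial.

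\begin{prop}\label{prop:split}
Let $n>k$, let $\Sigma_n=S\setminus\{x_1,\ldots,x_{n-1}\}$, and let $\widetilde\Sigma_n$ be its preimage in $\St$. Then
\[
\Gamma_n\cong\pi_1(\Sigma_n)\rtimes\Gamma_{n-1}\quad\text{and}\quad
L_n\cong\pi_1(\widetilde\Sigma_n)\rtimes L_{n-1},
\]
and $L_{n-1}$ acts trivially on $H_1(\widetilde\Sigma_n;\Z)$.
\end{prop}

\begin{proof}
Forgetting the last point defines a locally trivial fibration $Y_n\to Y_{n-1}$ with fibre $\Sigma_n$. Its trivialisations over small balls lift to the coverings, so $\widetilde Y_n\to\widetilde Y_{n-1}$ is a locally trivial fibration with fibre $\widetilde\Sigma_n$. Fix a unit-speed geodesic $\gamma$ in $S$ with $\gamma(0)=x_1$. A section of the first fibration is obtained by placing the new point at $\gamma(\delta/2)$, where $\delta$ is the least distance from $x_1$ to $y_2,\ldots,y_{n-1}$. Using a lift of $\gamma$ gives a section of the second. As the fibres are connected, the two homotopy exact sequences yield the semi-direct products.

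The group $H_1(\widetilde\Sigma_n;\Z)$ is generated by small circles around the punctures, oriented using the orientation of $\St$. Along a loop in $\widetilde Y_{n-1}$, each puncture returns to its initial position, and so does the oriented circle of small constant radius around it. The action on homology is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:L}]
The embedding is given by~\eqref{eq:fn}, and part~(a) by~\eqref{eq:image}. For $n\geq3$, the surface $\widetilde\Sigma_n$ is a sphere with $2n-2$ punctures, so Proposition~\ref{prop:split} implies that
\[
L_n\cong\FF_{2n-3}\rtimes L_{n-1}\quad\text{and}\quad L_n\ab\cong\Z^{2n-3}\oplus L_{n-1}\ab.
\]
Since $L_2$ is trivial and $3+5+\cdots+(2n-3)=n(n-2)$, we obtain parts~(c) and~(d), and we see that $L_n$ is torsion free. Finally, $L_n$ is the kernel of $K_n\to K_2$, and by Proposition~\ref{prop:rot}, this homomorphism maps the central subgroup $\langle\ft\rangle$ isomorphically onto $K_2$. This proves part~(b).
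\end{proof}

\begin{rem}
The complements of $\langle\ft\rangle$ in $K_n=L_n\times\langle\ft\rangle$ are the graphs of the homomorphisms $L_n\to\langle\ft\rangle$. For $S=\rp$, there are thus $2^{n(n-2)}$ of them, all isomorphic to $L_n$. This recovers the count made in~\cite{GG1}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
We have $H=\io^{-1}(V)$, where $V=\io(H)$ is a non-zero subspace of $\Z_2^n$. Conjugation by a braid permutes the coordinates of $\io$ by the permutation of that braid, so $V$ is invariant under all permutations of the coordinates. If $(1,\ldots,1)\notin V$ then some $v\in V$ has two unequal coordinates. Adding $v$ to the vector obtained by exchanging them gives a vector of weight two, and so $V$ contains every vector of even weight. In all cases, $V$ therefore contains a vector $w=(1,\ldots,1,e)$, where $e\in\{0,1\}$.

Choose $y\in F_n(\rp)$ with $y_1,\ldots,y_{n-1}$ on the line $\{[a:b:0]\}$. Take $y_n$ on this line too if $e=1$, and $y_n=[0:0:1]$ if $e=0$. Let $R_t$ be the rotation by $t$ about the third axis. Then $R_\pi$ fixes $y$, so $(R_ty)_{0\leq t\leq\pi}$ is a loop, in which each point of the line travels once around it. Joining $y$ to the basepoint, we obtain $\alpha\in P_n(\rp)$ with $\io(\alpha)=w$, whence $\alpha\in H$. Its square is represented by the complete rotation $(R_ty)_{0\leq t\leq2\pi}$, which is freely homotopic to $\ft$. By Proposition~\ref{prop:rot}, $\alpha$ has order~$4$.
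\end{proof}

\section{The virtual cohomological dimension of the braid and mapping class groups of $\St$ and $\rp$}\label{sec:vcd}

We keep the notation of Section~\ref{sec:L}, and we use the following standard facts~\cite[Section~VIII.2]{Br}. Free groups have cohomological dimension at most $1$, and $\cd\Z^m=m$. If $G'$ is a subgroup of $G$ then $\cd G'\leq\cd G$, and if it is normal then $\cd G\leq\cd G'+\cd(G/G')$.

\begin{proof}[Proof of Theorem~\ref{th:vcd}]
Let $m\geq1$ and $n=m+k$. By Proposition~\ref{prop:split}, the group $\Gamma_n=P_m(M)$ is an iterated extension of $m$ free groups. So it is torsion free, and $\cd\Gamma_n\leq m$.

Let $C_1,\ldots,C_m$ be disjoint small circles centred at the puncture $x_1$. Since $M$ has a second puncture, each of them represents an element of a basis of the free group $\pi_1(M)$. The composition of the inclusions
\[
C_1\times\cdots\times C_m\subset F_m(M)\subset M^m
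\]
is thus injective on fundamental groups. Hence $\Gamma_n$ contains $\Z^m$, and $\cd\Gamma_n=m$. By~\eqref{eq:fn}, $\Gamma_n$ has finite index in $P_n(S)$, and so in $B_n(S)$. Both groups therefore have virtual cohomological dimension $m=n-k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mcg}]
As in~\cite{GG1}, we use the classical isomorphism $\mathcal{MCG}(S,n)\cong B_n(S)/\langle\ft\rangle$, which holds for $n\geq k$~\cite{Bi2,Sc}. The torsion-free group $\Gamma_n$ meets $\langle\ft\rangle$ trivially, so it embeds in this quotient as a subgroup of finite index. The result follows from Theorem~\ref{th:vcd}.
\end{proof}

\end{document}
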